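\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\EE}{\mathbb E}
\newcommand{\FF}{\mathbb F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\ve}{\varepsilon}
\newcommand{\iy}{\infty}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\tdiv}{\operatorname{div}}
\newcommand{\sn}[1]{\langle#1\rangle}

\begin{document}

\title[Cauchy Problems for Quasilinear Parabolic Systems]
{Cauchy Problems for Quasilinear Parabolic Systems on Manifolds and Domains without Regularity}
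\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the spaces on which normally elliptic quasilinear systems with principal part $a(u)(-\Delta)^k$ are locally well posed in the supremum norm. Here $\Delta$ is the generator of an arbitrary regular, strongly local Dirichlet form. All these systems, of every order, are well posed if and only if the heat semigroup is analytic of angle $\pi/2$ on $L_1$. The result applies in every dimension to arbitrary open sets with Dirichlet conditions, to Lipschitz domains with mixed boundary conditions and measurable coefficients, to complete manifolds with Ricci curvature bounded below, and to fractals. The proof rests on a maximal regularity theorem in spaces of measures with bounded potentials.
\end{abstract}

\maketitle

\section{Introduction}

Cross-diffusion, chemotaxis and phase separation lead to quasilinear parabolic systems which are coupled in the highest derivatives. Such systems have no maximum principle, and often they are not coercive. What they have in common is normal ellipticity: the eigenvalues of the principal symbol lie in the open right half-plane.

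H.~Amann \cite{Am89,Am90} showed that this spectral condition is the basis of a complete local theory on smooth bounded domains. In \cite{Am17} he proved maximal regularity for normally elliptic operators of any order on manifolds of bounded geometry, in order to make nonlinear problems on noncompact spaces accessible (see also \cite{SS}). In both cases the regularity of the space is essential for the method. The problem is transferred by charts to a Euclidean model, and the derivatives gained there control the nonlinearity.

On an irregular space these derivatives are not available. A function with bounded Laplacian need not have a gradient in any $L_q$ with $q$ larger than the dimension. It need not even be continuous up to the boundary. So one is led to ask which property of the underlying space the nonlinear theory really requires.

This paper answers the question for systems with principal part $a(u)(-\Delta)^k$. The property is analyticity of the scalar heat semigroup on $L_1$, and it is both necessary and sufficient. Some definitions are needed to make this precise.

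\subsection*{Dirichlet Spaces}
Throughout this paper:
\begin{itemize}
\item $M$ is a locally compact separable metrizable space, and $\mu$ is a Radon measure with full support.
\item $(\cE,\cF)$ is a regular, strongly local, symmetric Dirichlet form on $L_2(M,\mu)$.
\end{itemize}
We refer to \cite{FOT} for these notions. The main example is $\cE(u,v)=\int\nabla u\cdot\nabla v$ on an arbitrary Riemannian manifold, which may be incomplete and may have a measurable metric. Boundary conditions are encoded in $\cF$.

We write $\Delta$ for the generator, $P_t$ for the heat semigroup, and
\[
R_s:=(s^{-1}-\Delta)^{-1},\qquad Q_s:=s^{-1}R_s,\qquad s>0 .
\]
Functions in $\cF_{\rm loc}$ are taken in their quasi-continuous versions. The energy measure $\Gamma(u,v)$ has total mass $\cE(u,v)$ for $u,v\in\cF$. On a manifold it equals $\nabla u\cdot\nabla v\,d\mu$. For vector-valued functions $\Gamma(u,v)$ is the matrix $[\Gamma(u^i,v^j)]$, and $\Gamma(u)$ is the trace of $\Gamma(u,u)$. Finite-dimensional target spaces are omitted from the notation.

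Let $K$ be the space of signed or vector-valued Radon measures $\nu$ which charge no set of capacity zero and satisfy
\[
N_s(\nu):=\sup\Bigl\{\int R_sg\,d|\nu|\ ;\ 0\le g\in L_1\cap L_\iy,\ \|g\|_1\le1\Bigr\}<\iy .
\]
This is the extended Kato class. We identify $h\in L_\iy$ with $h\mu\in K$. For $\nu\in K$ the potential $R_s\nu\in L_\iy$ is defined by $\int gR_s\nu\,d\mu=\int R_sg\,d\nu$. We set
\[
D^1:=R_sK,\qquad \Delta R_s\nu:=s^{-1}R_s\nu-\nu,\qquad
D^{j+1}:=\{u\in D^1\ ;\ \Delta u\in D^j\}.
\]
In Section~\ref{sec-P} we show that these definitions make sense, that they do not depend on $s$, and that $\Gamma$ maps $D^1\times D^1$ into $K$. The part of $\Delta$ in $L_\iy$ is the dual of the generator on $L_1$.

\subsection*{Analytic Heat Semigroups}
For $0<\theta\le\pi/2$ we consider the condition
\begin{equation}\tag{$A_\theta$}
P_t\text{ extends to an analytic semigroup on }L_1\text{ in the sector }[\,|\arg z|<\theta\,].
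\end{equation}
By duality, it means that for each $\varphi<\pi/2+\theta$ there is a constant $c$ with
\begin{equation}\label{res}
\|(z-\Delta)^{-1}\|_{\cL(L_\iy)}\le c/|z|,\qquad |\arg z|\le\varphi,\quad |z|\ge c .
\end{equation}

By a \emph{model space} we mean a conservative Dirichlet space $\bar M$ of the above type, with a metric $d$ and a heat kernel $p_t$, such that for some $w>0$ and $q>1$
\begin{equation}\label{model}
\mu(B(x,\lambda r))\le ce^{c\lambda}\mu(B(x,r))<\iy,\qquad
p_{r^w}(x,y)\le\frac{c}{\mu(B(x,r))}\exp\Bigl(-\frac{d(x,y)^q}{c\,r^q}\Bigr)
\end{equation}
for $0<r\le1\le\lambda$. Every open subset $M$ of a model space, with Dirichlet conditions on $\bar M\setminus M$, satisfies $(A_{\pi/2})$. This is a known consequence of heat kernel upper bounds (cf.~\cite{Da,Ou}), and we recall the proof in Section~\ref{sec-M}.

\begin{exa}\label{ex-R}
$\R^d$ with $\cE(u,v)=\int A(x)\nabla u\cdot\nabla v$ is a model space if $A$ is bounded, measurable, symmetric and uniformly elliptic. So is the closure of a bounded Lipschitz domain with Neumann conditions \cite[Chapter~3]{Da}. Thus the Dirichlet problem on any open set is covered, and so is the mixed problem with any closed Dirichlet part.
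\end{exa}

\begin{exa}
Complete manifolds with Ricci curvature bounded below are model spaces. This remains true for any uniformly equivalent measurable metric \cite{SC}. No bound on the injectivity radius is required.
\end{exa}

\begin{exa}
The Sierpi\'nski gasket and the Sierpi\'nski carpets are model spaces \cite{Ba,BB}.
\end{exa}

\begin{exa}
$(A_\theta)$ fails for every $\theta$ for the Ornstein--Uhlenbeck operator \cite[Section~4.3]{Da} and for the Neumann Laplacian on certain irregular domains \cite{Ku}.
\end{exa}

\subsection*{Normally Elliptic Systems}
We fix
\begin{itemize}
\item an integer $k\ge1$, a number $\beta\in(0,1/k)$, and an open set $O\subset\R^n$,
\end{itemize}
and put
\[
L:=(-\Delta)^k,\qquad D:=D^k,\qquad \|\nu\|_{K,t}:=s^{k-1}N_s(\nu)\quad\text{with }s=t^{1/k}.
\]
We study the Cauchy problem
\begin{equation}\label{CP}
\partial_tu=a(u)\cA(u),\qquad u(0)=u_0,
\end{equation}
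where $\cA(u):=-Lu+\cB(u)$ and
\begin{equation}\label{B}
\cB(u):=\sum_{i+j<k}b_{ij}(u)\Gamma(\Delta^iu,\Delta^ju)+\sum_{0<j<k}b_j(u)\Delta^ju+f(u)\varrho .
\end{equation}
The coefficients $a$, $b_{ij}$, $b_j$, $f$ are smooth on $O$, with values in the appropriate spaces of linear maps. The fixed vector measure $\varrho\in K$ is assumed to satisfy $\|\varrho\|_{K,t}=O(t^\beta)$ as $t\to0$. A component $\mu$ of $\varrho$ produces reaction terms, and a surface measure produces nonlinear boundary fluxes.

We call \eqref{CP} \emph{$\theta$-elliptic} if the eigenvalues of $a(\xi)$ are nonzero and satisfy
\[
|\arg z|<\theta_k:=\pi/2-k(\pi/2-\theta)
\]
for all $\xi\in O$. Note that $\theta_1=\theta$. For $\theta=\pi/2$ and any $k$, this is \emph{normal ellipticity}.

\begin{exa}
By the chain rule, $\partial_tu=\tdiv(a(u)\nabla u)+f(u)$ is of the form \eqref{CP} with $k=1$. This includes the Shigesada--Kawasaki--Teramoto, Keller--Segel and Maxwell--Stefan systems. The Landau--Lifshitz--Gilbert equation is an example with nonreal eigenvalues. For $k=2$ we get the Cahn--Hilliard systems $\partial_tu=\tdiv\bigl(a(u)\nabla(-\Delta u+F'(u))\bigr)$ with variable mobility.
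\end{exa}

A \emph{solution} on $[0,T]$ is a function $u\in C([0,T],L_\iy)\cap C^1((0,T],L_\iy)$ with values in a compact subset of $O$ such that
\[
\|u'(t)\|_\iy=O(t^{\beta-1}),\qquad u(t)\in D\quad\text{for }t>0,
\]
and \eqref{CP} holds in $K$ for every $t>0$. A solution on $[0,T^*)$ is one on each $[0,T]$ with $T<T^*$.

\subsection*{Initial Values}
Let $Q_s(x,dy)$ be the sub-Markovian kernel of $Q_s$. For $u\in L_\iy$ we define
\[
\osc_s(u)^2:=\operatorname*{ess\,sup}_x\Bigl(\int|u(y)-u(x)|^2Q_s(x,dy)+\bigl(1-Q_s1(x)\bigr)|u(x)|^2\Bigr)
=\bigl\|\,|u|^2-2u\cdot Q_su+Q_s|u|^2\bigr\|_\iy .
\]
This is a seminorm, and $\osc_s(u)\le2\|u\|_\iy$. We also set
\[
\omega_t(u):=\sup_{s^k\le t}\osc_s(u),\qquad\omega_0(u):=\lim_{t\to0}\omega_t(u),\qquad
\kappa_t(u):=\inf_v\bigl(\|v-u\|_\iy+\|\cA(v)\|_{K,t}\bigr),
\]
where $v$ runs through the elements of $D$ with values in a compact subset of $O$. We say that $u_0$ is \emph{compatible} if $\kappa_t(u_0)=O(t^\beta)$ as $t\to0$.

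Compatibility is necessary for the existence of a solution, as the choice $v=u(t)$ shows. If $u_0$ has values in a compact subset of $O$, then the H\"older type condition $\omega_t(u_0)=O(t^\beta)$ is sufficient for compatibility (Lemma~\ref{lem-N}(iii)).

\subsection*{Parabolic Systems}
The following characterization is the main result.

\begin{thm}\label{thm-1}
For $0<\theta\le\pi/2$ the following are equivalent.
\begin{itemize}
\item[(i)] $(A_\theta)$ holds.
\item[(ii)] For every $\theta$-elliptic system \eqref{CP}, of any order and size, and every compact $C\subset O$, there is $\ve>0$ with this property: if $u_0$ has values in $C$, is compatible, and satisfies $\omega_0(u_0)<\ve$, then \eqref{CP} has exactly one solution on $[0,T]$ for some $T>0$.
\end{itemize}
\end{thm}

We prove sufficiency in a quantitative form, which also gives stability and a continuation criterion.

\begin{thm}\label{thm-2}
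Assume $(A_\theta)$. Let \eqref{CP} be $\theta$-elliptic and let $C\subset O$ be compact. There are $\ve,T_1,c>0$ such that the following holds.
\begin{itemize}
\item[(i)] Suppose $T\le T_1$, $u_0$ has values in $C$, and
\begin{equation}\label{data}
\omega_T(u_0)\le\ve,\qquad\kappa_t(u_0)\le\ve(t/T)^\beta\quad\text{for }0<t\le T .
\end{equation}
Then there is exactly one solution on $[0,T]$, and $t\|u'(t)\|_\iy\le c(t/T)^\beta$.
\item[(ii)] If $\tilde u_0$ satisfies the same hypotheses, then $\|u(t)-\tilde u(t)\|_\iy\le c\|u_0-\tilde u_0\|_\iy^{1/2}$ on $[0,T]$.
\item[(iii)] Let $u$ be a solution on $[0,T^*)$, $T^*<\iy$, with values in $C$. If there is $\tau>0$ with $\omega_\tau(u(t))\le\ve$ for all $t<T^*$, then $u$ extends to a solution beyond $T^*$.
\end{itemize}
\end{thm}

\begin{cor}\label{cor-1}
Let $M$ be any open subset of a model space and let \eqref{CP} be normally elliptic. Suppose $u_0$ is H\"older continuous on $\bar M$, vanishes off $M$, and maps $M$ into a compact subset of $O$. If $\beta$ is sufficiently small, then \eqref{CP} has exactly one solution on some interval $[0,T]$.
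\end{cor}

For second order systems on bounded Euclidean domains the result can be stated in terms of ordinary weak solutions.

\begin{cor}\label{cor-2}
Let $\Omega\subset\R^d$ be open and bounded, and let $A$ be as in Example~\ref{ex-R}. Suppose either that $\Sigma=\partial\Omega$, or that $\Omega$ is a Lipschitz domain and $\Sigma\subset\partial\Omega$ is closed. Let $a$, $f_0$, $f_1$ be smooth on $O$, and let each $a(\xi)$ have its spectrum in $[\operatorname{Re}z>0]$. Let $u_0\colon\bar\Omega\to O$ be H\"older continuous and vanish on $\Sigma$. Then, for some $T>0$,
\[
\partial_tu-\tdiv\bigl(a(u)A\nabla u\bigr)=f_0(u)\text{ in }\Omega,\qquad u=0\text{ on }\Sigma,\qquad
a(u)\partial_{\nu_A}u=f_1(u)\text{ on }\partial\Omega\setminus\Sigma
\]
has exactly one weak solution $u\in C([0,T],L_\iy)\cap L_2((0,T),H^1_\Sigma)$ with $u(0)=u_0$ and values in a compact subset of $O$.
\end{cor}

Here $\partial_{\nu_A}$ is the conormal derivative, and $H^1_\Sigma$ is the closure of $C_c^\iy(\R^d\setminus\Sigma)|_\Omega$ in $H^1(\Omega)$.

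\begin{rem}
Carrying the theory of \cite{Am90} over to nonsmooth domains is a well-known problem; see the introductions of \cite{HMR,Me}. Horstmann, Meinlschmidt and Rehberg \cite{HMR} solve the Keller--Segel system, which is triangular, on Lipschitz domains with $d\le3$. They assume that $1-\Delta$ is an isomorphism from $W^1_q$ onto $W^{-1}_q$ for some $q>d$. The same kind of assumption is used for single equations in \cite{HR}. Meinlschmidt \cite{Me} treats systems with measurable coefficients under a G\aa rding inequality. He obtains exponents $q$ close to $2$, which exceed the dimension only if $d=2$. The theory of Griepentrog and Recke \cite{GR} works in every dimension on Lipschitz domains and is built on Sobolev--Morrey estimates for single equations. To our knowledge, Corollary~\ref{cor-2} is new for general $a$ already on three-dimensional Lipschitz domains.
\end{rem}

\begin{rem}
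On manifolds, \cite{Am17,SS} require bounded geometry. On fractals and general Dirichlet spaces, the results known to us concern single equations that are monotone or semilinear (e.g., \cite{Ch,HRT,LQ}). On flat spaces one can admit rougher initial values than we do: see \cite{GM} for normally elliptic systems on the torus and \cite{AB} for single equations on $\R^d$.
\end{rem}

\begin{rem}
In \eqref{CP} all components share one operator $\Delta$ and one boundary condition. The general tensorial operators of \cite{Am17} are not included. Some restriction on the coupling is unavoidable, since by De~Giorgi's example elliptic systems with general measurable coefficients have unbounded solutions. No symmetry, triangular structure, coercivity or smallness is imposed on $a$.
\end{rem}

\begin{rem}
The smallness of $\omega_0(u_0)$ is not a restriction on the size of $u_0$. On open subsets of model spaces, $\omega_\tau$ tends to zero uniformly on bounded, uniformly equicontinuous families which vanish off $M$ (Proposition~\ref{pro-M}). Hence a priori confinement to a compact subset of $O$, together with any modulus of continuity, gives global existence. We allow $\omega_0>0$ because solutions may be discontinuous at irregular boundary points.
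\end{rem}

The proof has three ingredients. First, a bounded potential has an energy measure with bounded potential (Section~\ref{sec-P}). So quadratic gradient terms lie in the same space $K$ as $\Delta u$, whatever the geometry. This fact is classical in potential theory. Its martingale form is used for quadratic backward stochastic equations in \cite{Te}, and it plays the role of the Carleson norms of \cite{KL}. Its consequences for $\cA$ are drawn in Section~\ref{sec-E}.

Second, in Section~\ref{sec-R} we freeze coefficients without charts. We use a contour integral around the spectrum of $a^{-1}$, as in the sum method of Da~Prato and Grisvard \cite{DG}. The error is a commutator that is controlled by $\omega_T(u_0)$.

Third, $(A_\theta)$ gives a resolvent estimate on $K$ only when the parameter of the norm is matched to the spectral parameter. In Section~\ref{sec-C} we therefore measure an increment over a time step $h$ in the norm with parameter $h$, and we prove maximal regularity in the resulting spaces. Parameter-dependent norms are also a main tool in \cite{Am17}. The computation behind Lemma~\ref{lem-W} is modelled on the classical one for H\"older maximal regularity (see \cite[Chapter~4]{Lu}).

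Section~\ref{sec-N} treats the nonlinear problem and Section~\ref{sec-M} the model spaces. The main results are proved in Section~\ref{sec-T}.

\section{Bounded Potentials}\label{sec-P}

We use the following facts from \cite[Chapters 2 and 3]{FOT}. Energy measures charge no set of capacity zero, and they obey the Cauchy--Schwarz inequality and the chain rule. An inequality between quasi-continuous functions which holds almost everywhere holds quasi-everywhere. For $u,\phi\in\cF\cap L_\iy$,
\begin{equation}\label{em}
2\int\phi\,d\Gamma(u)=2\cE(u,u\phi)-\cE(|u|^2,\phi).
\end{equation}
We write $\cE_s(u,v):=\cE(u,v)+s^{-1}\int u\cdot v\,d\mu$ and $\cE_s(u):=\cE_s(u,u)$. By a theorem of Stollmann and Voigt \cite[Theorem~3.1]{SV},
\begin{equation}\label{SV}
\int|\psi|^2\,d|\nu|\le N_s(\nu)\,\cE_s(\psi),\qquad\psi\in\cF,\quad\nu\in K .
\end{equation}
In particular, $N_s(\nu)$ controls $|\nu|$ on compact sets, and $K$ is a Banach space.

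For $r\le s$ and $g\ge0$ we have $R_rg\le R_sg=R_r\bigl(g+(r^{-1}-s^{-1})R_sg\bigr)$. This gives the first of the estimates
\begin{equation}\label{N}
N_r(\nu)\le N_s(\nu)\le(s/r)N_r(\nu),\qquad N_s(h)\le s\|h\|_\iy,\qquad\|R_s\nu\|_\iy\le N_s(\nu),
\end{equation}
and the others are immediate. If $h$ is bounded and quasi-continuous, then $N_s(h\nu)\le\|h\|_\iy N_s(\nu)$.

Let $V^1$ be the space of all $u\in\cF_{\rm loc}\cap L_\iy$ with $\Gamma(u)\in K$, and put $[u]_s:=N_s(\Gamma(u))^{1/2}$. Then
\begin{equation}\label{CS}
N_s(\Gamma(u,v))\le c[u]_s[v]_s .
\end{equation}

\begin{lem}\label{lem-F}
Let $\|u_j\|_\iy+[u_j]_s$ be bounded and let $u_j\to u$ weakly$^*$ in $L_\iy$. Then $u\in V^1$, $\psi u_j\to\psi u$ weakly in $\cF$ for $\psi\in\cF\cap C_c$, and
\[
\int\phi\,d\Gamma(u)\le\liminf\int\phi\,d\Gamma(u_j)
\]
for bounded quasi-continuous $\phi\ge0$. In particular, $V^1$ is complete.
\end{lem}

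\begin{proof}
We have $\cE(\psi u_j)\le2\int\psi^2d\Gamma(u_j)+2\|u_j\|_\iy^2\cE(\psi)$, which is bounded by \eqref{SV}. This gives the weak convergence and $u\in\cF_{\rm loc}$. Let $\psi=1$ on a relatively compact open set $U$. The map $v\mapsto\int_U\phi\,d\Gamma(v)$ is convex and continuous on $\cF$, hence weakly lower semicontinuous. Now let $U$ increase to $M$.
\end{proof}

\begin{lem}\label{lem-P}
$R_s$ maps $K$ injectively into $V^1$, and $D^1$ and $\Delta$ do not depend on $s$. Moreover,
\begin{align}
[u]_s^2&\le\|u\|_\iy\bigl(\|u\|_\iy+N_s(\Delta u)\bigr),&&u\in D^1,\label{E}\\
\|Q_su-u\|_\iy&\le\osc_s(u),\qquad[Q_su]_s\le\osc_s(u),&&u\in L_\iy .\label{Q}
\end{align}
\end{lem}

\begin{proof}
(1) Let $\nu\in K$ and $u:=R_s\nu$. Suppose $\int|\psi|\,d|\nu|\le c\,\cE_s(\psi)^{1/2}$ on $\cF$. By \eqref{SV} this is so if $\nu$ is finite. Testing the Riesz representative of $\nu$ with $R_sg$ shows that it equals $u$. Thus $u\in\cF$ and
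\begin{equation}\label{weak}
\cE_s(u,\psi)=\int\psi\cdot d\nu
\end{equation}
for $\psi\in\cF$. Let $0\le g\in L_1\cap L_\iy$ and $\phi:=R_sg$. From \eqref{em} and \eqref{weak} we get
\begin{equation}\label{en}
2\int\phi\,d\Gamma(u)+\int|u|^2(g+\phi/s)\,d\mu\le2\int\phi\,u\cdot d\nu ,
\end{equation}
in fact with equality. In particular, $[u]_s\le N_s(\nu)$.

(2) For general $\nu$, let $\nu_j$ be its restrictions to an exhausting sequence of compact sets, and put $u_j:=R_s\nu_j$. Then $u_j\to u$ weakly$^*$, and Lemma~\ref{lem-F} applies. So $u\in V^1$, and \eqref{weak} holds for $\psi\in\cF\cap C_c$, with $\cE(u,\psi)$ defined by means of $\Gamma$. Hence $R_s$ is injective. Independence of $s$ follows from the resolvent identity.

By \eqref{SV}, $u_j\to u$ weakly in $L_2(|\nu|)$ on compact sets. The $u_j$ are uniformly bounded and $\phi\in L_1(|\nu|)$, so $\int\phi\,u_j\cdot d\nu_j\to\int\phi\,u\cdot d\nu$. The left side of \eqref{en} is lower semicontinuous. Therefore \eqref{en} holds for all $\nu\in K$. Taking $\nu=u/s-\Delta u$ gives \eqref{E}.

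(3) The first part of \eqref{Q} is Jensen's inequality. For the second, apply \eqref{en} to $v:=Q_su$ and $\nu=u/s$. Since $2u\cdot v-|v|^2\le|u|^2$, we find
\[
2\int\phi\,d\Gamma(v)\le\int\bigl(Q_s|u|^2-|v|^2\bigr)g\,d\mu\le\osc_s(u)^2\,\|g\|_1 .\qedhere
\]
\end{proof}

\section{Elliptic Estimates}\label{sec-E}

In this section $s=t^{1/k}$. Put $V:=V^1$ if $k=1$, and $V:=\{u\in D^{k-1}\,;\,\Delta^{k-1}u\in V^1\}$ otherwise. We set
\[
\sn u_t:=\sum_{0<j<k}s^j\|\Delta^ju\|_\iy+\sum_{0\le j<k}s^j[\Delta^ju]_s,\qquad\|u\|_{V,t}:=\|u\|_\iy+\sn u_t .
\]
Since $\Delta$ is closed from $L_\iy$ to $K$, the space $V$ is complete. Let $\gamma:=1-1/(2k)$. By \eqref{N}, for $h\le t$,
\begin{equation}\label{scale}
\|\nu\|_{K,h}\le\|\nu\|_{K,t}\le\frac th\|\nu\|_{K,h},\qquad
\sn u_h\le\sn u_t\le\Bigl(\frac th\Bigr)^\gamma\sn u_h,\qquad\|g\|_{K,t}\le t\|g\|_\iy .
\end{equation}
It will be crucial that $\gamma<1$.

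\begin{lem}\label{lem-L}
\begin{itemize}
\item[(i)] $\|u\|_{V,t}\le c(\|u\|_\iy+\|Lu\|_{K,t})$ for $u\in D$. In particular, $L$ is closed from $L_\iy$ to $K$.
\item[(ii)] If $u\in L_\iy$ and $v:=Q_s^ku$, then $\|v-u\|_\iy+\sn v_t+\|Lv\|_{K,t}\le c\osc_s(u)$.
\end{itemize}
\end{lem}

\begin{proof}
(1) Put $y_j:=s^j\|\Delta^ju\|_\iy$ for $j<k$ and $y_k:=\|Lu\|_{K,t}$. For $0<j<k$ and $r>0$,
\[
\Delta^ju=r^{-1}(Q_r-1)\Delta^{j-1}u-R_r\Delta^{j+1}u .
\]
With $r=\delta s$ this gives $y_j\le2\delta^{-1}y_{j-1}+\delta y_{j+1}$ for $0<j<k-1$. By induction, $y_j\le\delta y_{j+1}+c(\delta)y_0$ for $j<k-1$ and all $\delta>0$. If $k\ge2$, the choice $r=s$ also gives $y_{k-1}\le2y_{k-2}+y_k$. Hence $y_j\le c(y_0+y_k)$ for all $j$. Finally, $s^j[\Delta^ju]_s\le y_j+y_{j+1}$ by \eqref{E}.

(2) We have $s^j\Delta^jv=Q_s^{k-j}(Q_s-1)^ju$ and $\|Q_s^ju-u\|_\iy\le j\osc_s(u)$. This bounds the supremum norms and $\|Lv\|_{K,t}$. For $j<k$ write $s^j\Delta^jv=Q_su_j$. Then $\osc_s(u_j)\le c\osc_s(u)$, and \eqref{Q} applies.
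\end{proof}

We give $D$ the graph norm. From here to the end of Section~\ref{sec-N} we assume:
\begin{itemize}
\item $(A_\theta)$ holds, \eqref{CP} is $\theta$-elliptic, and $C\subset O$ is compact.
\end{itemize}
Put $m:=a^{-1}$, so that the equation reads $m(u)u'=\cA(u)$. We modify $m$, $b_{ij}$, $b_j$, $f$ outside a neighborhood of $C$ so that they are smooth with compact support in $\R^n$. This is harmless, since they will only be evaluated on functions with values close to $C$. Constants may depend on $C$, on these coefficients, on the exponents and on \eqref{res}. They do not depend on $t$, $T$ or the functions considered. We abbreviate
\[
\pi_t:=t^{1/k}+\|\varrho\|_{K,t}=O(t^\beta).
\]

For $t\le1$, the terms occurring in \eqref{B} satisfy, by \eqref{CS} and \eqref{scale},
\begin{equation}\label{terms}
\|\Gamma(\Delta^iu,\Delta^jv)\|_{K,t}\le c\sn u_t\sn v_t,\qquad\|\Delta^ju\|_{K,t}\le\pi_t\sn u_t .
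\end{equation}
Consequently,
\begin{equation}\label{B0}
\|\cB(v)\|_{K,t}\le c(\sn v_t^2+\pi_t).
\end{equation}
For a coefficient $\Phi$ put $\Phi^1(v,\tilde v):=\int_0^1\Phi'(\tilde v+x(v-\tilde v))\,dx$. Then $\cB(v)-\cB(\tilde v)=\cB^1(v,\tilde v)(v-\tilde v)$, where
\begin{equation}\label{B1}
\begin{aligned}
\cB^1(v,\tilde v)e:={}&\sum\Bigl((b_{ij}^1e)\Gamma(\Delta^iv,\Delta^jv)+b_{ij}(\tilde v)\bigl(\Gamma(\Delta^ie,\Delta^jv)+\Gamma(\Delta^i\tilde v,\Delta^je)\bigr)\Bigr)\\
&+\sum\bigl((b_j^1e)\Delta^jv+b_j(\tilde v)\Delta^je\bigr)+(f^1e)\varrho .
\end{aligned}
\end{equation}

\begin{lem}\label{lem-N}
There is $\eta_0>0$ such that the following holds for $t\le1$ and $v,\tilde v\in D$.
\begin{itemize}
\item[(i)] If $\omega_t(v)+\|\cA(v)\|_{K,t}+\pi_t\le\eta\le\eta_0$, then $\sn v_t\le c\eta$.
\item[(ii)] If $\sn v_t+\sn{\tilde v}_t+\pi_t\le\eta_0$, then
\[
\|v-\tilde v\|_{V,t}+\|L(v-\tilde v)\|_{K,t}\le c\bigl(\|v-\tilde v\|_\iy+\|\cA(v)-\cA(\tilde v)\|_{K,t}\bigr).
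\]
\item[(iii)] If $u$ has values in $C$ and $\omega_t(u)\le\eta_0$, then $\kappa_t(u)\le c(\omega_t(u)+\pi_t)$.
\end{itemize}
\end{lem}

\begin{proof}
(1) The hypothesis of (i) persists for $h=r^k\le t$. Apply Lemma~\ref{lem-L}(i) to $v-Q_r^kv$, and use Lemma~\ref{lem-L}(ii) and \eqref{B0}. This gives
\[
\sn v_h\le c_1(\eta+\sn v_h^2).
\]
Thus for each $h$ either $\sn v_h\le2c_1\eta$ or $\sn v_h\ge1/(2c_1)$. By \eqref{scale}, $h\mapsto\sn v_h$ is continuous. So it suffices to show that $\limsup_{h\to0}\sn v_h\le c\eta$.

All terms of $\sn v_h$ other than $[v]_r$ tend to zero. By \eqref{Q}, and by \eqref{E} applied to $v-Q_rv$,
\[
[v]_r^2\le c\eta\bigl(\eta+N_r(\Delta v)\bigr).
\]
If $k\ge2$, then $N_r(\Delta v)\le r\|\Delta v\|_\iy\to0$. If $k=1$, then $N_r(\Delta v)\le c(\eta+[v]_r^2)$ by \eqref{B0}, and the last term can be absorbed. This proves (i).

(2) By \eqref{terms} and \eqref{B1}, $\|\cB(v)-\cB(\tilde v)\|_{K,t}\le c\eta_0\|v-\tilde v\|_{V,t}$. So (ii) follows from Lemma~\ref{lem-L}(i) by absorption. For (iii), take $v=Q_s^ku$ and use Lemma~\ref{lem-L}(ii) and \eqref{B0}.
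\end{proof}

\section{The Resolvent}\label{sec-R}

\begin{lem}\label{lem-R}
After decreasing $\eta_0$, there are $\varphi\in(\pi/2,\pi)$ and $T_0\in(0,1]$ with the following property. Suppose
\begin{equation}\label{ass}
T\le T_0,\qquad u_0\text{ has values in }C,\qquad\omega_T(u_0)\le\eta_0,\qquad m_0:=m(u_0).
\end{equation}
If $|\arg z|\le\varphi$ and $t:=1/|z|\le T$, then $zm_0+L\colon D\to K$ has an inverse $\cR(z)$, and
\[
\|\cR(z)\nu\|_{V,t}+\|L\cR(z)\nu\|_{K,t}\le c\|\nu\|_{K,t}.
\]
\end{lem}

\begin{proof}
(1) Choose a compact convex subset $U$ of the open sector $[\,|\arg\zeta|<\theta_k]$ whose interior contains the spectra of all $m(\xi)$, $\xi\in C$. Choose $\varphi>\pi/2$ with $\varphi+|\arg\zeta|<\pi/2+\theta_k$ on $U$. Let $s:=t^{1/k}$.

For $\zeta\in U$ we factorize $z\zeta+L=\prod_{l=1}^k(z_l-\Delta)$, where the $-z_l$ are the $k$-th roots of $-z\zeta$. Then $s|z_l|$ is bounded above and below. Also
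\[
|\arg z_l|\le\pi-(\pi-|\arg z\zeta|)/k ,
\]
and the right side stays below $\pi/2+\theta$ by a fixed amount. If $T_0$ is small, \eqref{res} shows that $G_l:=(z_l-\Delta)^{-1}$ and $G(\zeta):=(z\zeta+L)^{-1}=\prod G_l$ exist on $L_\iy$, with $\|G_l\|\le cs$ and $\|G(\zeta)\|\le ct$.

(2) The commutator $[m_0,Q_s]$ has the kernel $(m_0(x)-m_0(y))Q_s(x,dy)$. Hence its norm on $L_\iy$ is at most $c\osc_s(u_0)\le c\eta_0$. The operators
\[
J_l:=1-(z_l-s^{-1})G_l=\bigl(1+(z_l-s^{-1})R_s\bigr)^{-1}
\]
are uniformly bounded, and $[m_0,G_l]=J_l[m_0,R_s]J_l$. By Leibniz' rule, $\|[m_0,G(\zeta)]\|\le c\eta_0t$.

(3) Put
\[
B:=\frac1{2\pi i}\int_{\partial U}G(\zeta)(\zeta-m_0)^{-1}d\zeta .
\]
We have $(zm_0+L)G(\zeta)=1+zG(\zeta)(m_0-\zeta)+z[m_0,G(\zeta)]$. Since $G$ is holomorphic near $U$, it follows that
\[
(zm_0+L)B=1+\frac z{2\pi i}\int_{\partial U}[m_0,G(\zeta)](\zeta-m_0)^{-1}d\zeta .
\]
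The last term has norm at most $c\eta_0\le1/2$. Reversing the order of the factors in $B$ gives an approximate left inverse in the same way. Thus the part of $zm_0+L$ in $L_\iy$ is invertible, and its inverse has norm at most $ct$. In particular, $zm_0+L$ is injective on $D$.

(4) Given $\nu\in K$, put $v:=R_s^k\nu$. Then $s^j\|\Delta^jv\|_\iy\le c\|\nu\|_{K,t}$ for $j<k$. Hence
\[
g:=(zm_0+L)v-\nu=zm_0v+\bigl((-\Delta)^k-(s^{-1}-\Delta)^k\bigr)v
\]
satisfies $t\|g\|_\iy\le c\|\nu\|_{K,t}$. The function $u:=v-(zm_0+L)^{-1}g$ solves $(zm_0+L)u=\nu$, and $\|u\|_\iy\le c\|\nu\|_{K,t}$. The claim follows from $Lu=\nu-zm_0u$, \eqref{scale} and Lemma~\ref{lem-L}(i).
\end{proof}

\section{Linear Cauchy Problems}\label{sec-C}

We fix $\sigma\in(\gamma,1)$ and write $J:=(0,T]$ and $\Theta:=t\partial_t$. Let $F$ be one of $K$, $V$, $L_\iy$, where $\|\cdot\|_{L_\iy,t}:=\|\cdot\|_\iy$. For $\alpha\ge0$, let $\HH_\alpha(F)=\HH^0_\alpha(F)$ be the Banach space of all $\nu\in C(J,F)$ for which
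\[
\sup_{t\in J}\,(T/t)^\alpha\Bigl(\|\nu(t)\|_{F,t}+\sup_{0<h\le t/2}(t/h)^\sigma\|\nu(t)-\nu(t-h)\|_{F,h}\Bigr)
\]
is finite. Note the index $h$ in the last norm. The space $\HH^1_\alpha(F)$ consists of all $\nu\in C^1(J,F)$ with $\nu,\Theta\nu\in\HH_\alpha(F)$. Replacing $\|\cdot\|_{V,t}$ by $\sn\cdot_t$ defines seminorms $\sn\cdot_{\HH^l_\alpha}$. We record four elementary properties, for $l=0,1$.
\begin{itemize}
\item[(H1)] If $\nu\in C^{l+1}(J,F)$ and $\|\Theta^j\nu(t)\|_{F,t}\le(t/T)^\alpha$ for $j\le l+1$, then $\|\nu\|_{\HH^l_\alpha(F)}\le c$.
\item[(H2)] A bilinear map with $\|xy\|_{F_3,t}\le\|x\|_{F_1,t}\|y\|_{F_2,t}$ for $t\le T$ maps $\HH^l_0(F_1)\times\HH^l_\alpha(F_2)$ boundedly into $\HH^l_\alpha(F_3)$.
\item[(H3)] Composition with a smooth function preserves bounded subsets of $\HH^l_0(L_\iy)$.
\item[(H4)] The map $g\mapsto g/t$ is bounded from $\HH_\alpha(L_\iy)$ into $\HH_\alpha(K)$.
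\end{itemize}
These follow from the product and chain rules and \eqref{scale}, because $h\le t-h$ and the norms increase with their index. (H1) and (H2) also hold for the seminorms. We apply (H2) to products of functions with measures only when the functions are quasi-continuous.

\begin{lem}\label{lem-W}
Let $0<\alpha<1$. Suppose $W\in C^2(J,\cL(F,V))$ satisfies
\begin{equation}\label{ker}
\|W^{(j)}(t)x\|_{V,t}\le t^{-j}\|x\|_{F,t},\qquad j=0,1,2 .
\end{equation}
If $\nu\in\HH_\alpha(F)$, then $W*\nu(t):=\int_0^tW(r)\nu(t-r)\,dr$ belongs to $C^1(J,V)$, and
\[
\|(W*\nu)'\|_{\HH_\alpha(V)}\le c\|\nu\|_{\HH_\alpha(F)} .
\]
\end{lem}

\begin{proof}
(1) We only use that the norms increase with their index, at most linearly for $F$ and at most with exponent $\gamma$ for $V$. So, after rescaling, we may assume $T=1$ and $\|\nu\|=1$. Then
\begin{equation}\label{dom}
\|W(r)\nu(t-r)\|_{V,t}\le(t/r)^\gamma\,t\,(t-r)^{\alpha-1},
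\end{equation}
so the convolution exists. Put $p(x):=x^\sigma(1-x)^{\alpha-1}$. Distinguishing $r\le t/2$ and $r>t/2$, we find
\begin{equation}\label{inc}
\|\nu(t-r)-\nu(t)\|_{F,r}\le ct^\alpha p(r/t),\qquad0<r<t .
\end{equation}
Define
\[
u(t):=W(t)\nu(t)+\int_0^tW'(r)\bigl(\nu(t-r)-\nu(t)\bigr)dr .
\]
In the norm $\|\cdot\|_{V,t}$ the integrand is at most $ct^\alpha(t/r)^\gamma r^{-1}p(r/t)$. Since $\sigma>\gamma$, we get $\|u(t)\|_{V,t}\le ct^\alpha$.

The derivative of $t\mapsto\int_\delta^tW(r)\nu(t-r)\,dr$ is the same expression with lower limit $\delta$, plus the term $W(\delta)(\nu(t-\delta)-\nu(t))$. This term is $O(\delta^{\sigma-\gamma})$ in $V$. So the derivatives converge to $u$ locally uniformly on $J$, and $u=(W*\nu)'\in C(J,V)$.

(2) Let $h\le t/2$ and $\tau:=t-h$. Then
\begin{align*}
u(t)-u(\tau)={}&\bigl(W(t)-W(\tau)\bigr)\nu(\tau)+W(h)\bigl(\nu(t)-\nu(\tau)\bigr)+\int_0^hW'(r)\bigl(\nu(t-r)-\nu(t)\bigr)dr\\
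&+\int_0^\tau\bigl(W'(r+h)-W'(r)\bigr)\bigl(\nu(\tau-r)-\nu(\tau)\bigr)dr .
\end{align*}
We estimate in $\|\cdot\|_{V,h}$. The first term is at most $ct^\alpha h/t$, and the second at most $t^\alpha(h/t)^\sigma$. The third is at most
\[
t^\alpha\int_0^h(h/r)^\gamma(r/t)^\sigma\,\frac{dr}r\le ct^\alpha(h/t)^\sigma .
\]
For the fourth we use
\[
\|(W'(r+h)-W'(r))x\|_{V,h}\le cr^{-1}\min\{(h/r)^\gamma,h/r\}\,\|x\|_{F,r}.
\]
Indeed, $\|W^{(j)}(\rho)x\|_{V,h}\le\rho^{1-j}r^{-1}\|x\|_{F,r}$ for $\rho\ge\max\{r,h\}$. If $r\ge h$, we integrate this bound for $j=2$. If $r<h$, we apply it to $W'(r+h)$ and use \eqref{scale} for $W'(r)$. With $y:=h/\tau\le1$ and \eqref{inc}, the fourth term is at most
\[
ct^\alpha\int_0^1\min\{(y/x)^\gamma,y/x\}\,p(x)\,\frac{dx}x\le ct^\alpha y^\sigma ,
\]
because $\gamma<\sigma<1$.
\end{proof}

Now we can prove the maximal regularity theorem. With their natural norms, let
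\[
\FF_\alpha:=\HH^1_\alpha(K)+t^{-1}\HH_\alpha(L_\iy),\qquad
\EE_\alpha:=\{w\in\HH^1_\alpha(V)\ ;\ w(J)\subset D,\ Lw\in\FF_\alpha\}.
\]

\begin{thm}\label{thm-MR}
Let $0<\alpha<1$ and assume \eqref{ass}.
\begin{itemize}
\item[(i)] $m_0\partial_t+L$ is an isomorphism from $\EE_\alpha$ onto $\FF_\alpha$, with bounds independent of $T$ and $u_0$.
\item[(ii)] Let $w\in C^1(J,L_\iy)\cap C(J,D)$ and $H\in C^1(J,L_\iy)$ vanish near $0$. If $m_0w'+Lw=\nu+H'$ with $\nu\in\HH_\alpha(K)$, then
\[
\|w\|_{\HH_\alpha(V)}\le c\bigl(\|\nu\|_{\HH_\alpha(K)}+\|H\|_{\HH_\alpha(L_\iy)}\bigr).
\]
\end{itemize}
\end{thm}

\begin{proof}
(1) Put
\[
Z(t):=\frac1{2\pi i}\int e^{tz}\cR(z)\,\frac{dz}{z^2},\qquad W:=Z',
\]
where the path is the upward oriented boundary of $\{z\,;\,|\arg z|\le\varphi,\ |z|\ge1/T\}$. These operators are real. By Cauchy's theorem we may replace $1/T$ by $1/t$. On the new path, Lemma~\ref{lem-R} and \eqref{scale} give $\|\cR(z)\nu\|_{V,t}+\|L\cR(z)\nu\|_{K,t}\le ct|z|\,\|\nu\|_{K,t}$. Therefore
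\begin{equation}\label{Z}
\|Z^{(j)}(t)\nu\|_{V,t}+\|LZ^{(j)}(t)\nu\|_{K,t}\le c(j)\,t^{1-j}\|\nu\|_{K,t},\qquad j\ge0 .
\end{equation}
Thus, up to constants, $W$ and $\Theta W$ satisfy \eqref{ker} with $F=K$, and $W'$ satisfies it with $F=L_\iy$. Moreover, $Z$ is bounded in $\cL(K,D)$, $Z(0+)=0$ in $\cL(K,L_\iy)$, and $W(0+)=0$ in $\cL(L_\iy)$. Since $\cR(z)$ is a two-sided inverse,
\begin{equation}\label{id}
m_0W(t)+LZ(t)=t\quad\text{on }K,\qquad W(t)m_0+Z(t)L=t\quad\text{on }D .
\end{equation}

(2) Let $w$ belong to $\EE_\alpha$ or be as in (ii). Then $w(0+)=0$, $w'\in L_1(J,L_\iy)$ and $Lw\in L_1(J,K)$. Convolving the second identity in \eqref{id} with $w$ and integrating by parts gives $Z*(m_0w'+Lw)=t*w$. We differentiate twice and obtain
\[
w=\bigl(W*(m_0w'+Lw)\bigr)' .
\]
This proves injectivity in (i). In the situation of (ii) it gives $w=(W*\nu)'+(W'*H)'$, and Lemma~\ref{lem-W} yields the estimate.

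(3) Let $\nu\in\HH^1_\alpha(K)$ and $w:=(W*\nu)'$. Differentiate $W*\nu(t)=t\int_0^1W(tx)\nu(t(1-x))\,dx$ under the integral sign, which \eqref{dom} permits. This gives
\[
tw=W*\nu+(\Theta W)*\nu+W*\Theta\nu .
\]
By Lemma~\ref{lem-W} the right side is in $C^1(J,V)$, and $\Theta w=((\Theta W)*\nu)'+(W*\Theta\nu)'$. So $\|w\|_{\HH^1_\alpha(V)}\le c\|\nu\|_{\HH^1_\alpha(K)}$.

Next let $\nu=g/t$ with $g\in\HH_\alpha(L_\iy)$. By (H4), $w:=(W*\nu)'\in\HH_\alpha(V)$. Here $w=W'*\nu$, and hence
\[
tw=(\Theta W)*\nu+W'*g .
\]
Lemma~\ref{lem-W} bounds $(tw)'=w+\Theta w$ in $\HH_\alpha(V)$. So $\|w\|_{\HH^1_\alpha(V)}\le c\|g\|_{\HH_\alpha(L_\iy)}$.

(4) Let $\nu\in\FF_\alpha$. By the first identity in \eqref{id}, $L(Z*\nu)=t*\nu-m_0W*\nu$. By step (3), the right side is in $C^2(J,K)$, and $(Z*\nu)''=w$ in $L_\iy$. Since $L$ is closed, $w(t)\in D$ and $Lw=\nu-m_0w'$. Finally, $m_0w'=t^{-1}m_0\Theta w$ is bounded in $\FF_\alpha$ by $c\|w\|_{\HH^1_\alpha(V)}$. This proves (i).
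\end{proof}

\section{Quasilinear Cauchy Problems}\label{sec-N}

Let $l\in\{0,1\}$ and $\eta\le1$, and let $u_0$ have values in $C$. Suppose $u$ and $\tilde u$ both satisfy
\begin{equation}\label{small}
\|u-u_0\|_{\HH^l_0(L_\iy)}+\sn u_{\HH^l_0}+\pi_T\le\eta .
\end{equation}
We apply \eqref{terms}, (H2) and (H3) to each term of \eqref{B1}. Each term contains one of the small quantities in \eqref{small}. The same is true of $m(u)-m_0=m^1(u,u_0)(u-u_0)$. Hence
\begin{equation}\label{lip}
\|\cB^1(u,\tilde u)e\|_{\HH^l_\alpha(K)}\le c\eta\|e\|_{\HH^l_\alpha(V)},\qquad\|m(u)-m_0\|_{\HH_0(L_\iy)}\le c\eta .
\end{equation}
We fix a smooth $\chi\colon\R\to[0,1]$ which is $0$ near $(-\iy,1/2]$ and $1$ near $[1,\iy)$.

\begin{pro}\label{pro-E}
There is $\ve_0>0$ with the following property. Let $\ve\le\ve_0$, $T\le T_0$ and $\pi_T\le\ve$. If $u_0$ has values in $C$ and satisfies \eqref{data}, then there is a solution on $[0,T]$ with
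\[
\|u(t)-u_0\|_\iy+t\|u'(t)\|_\iy\le c\ve(t/T)^\beta .
\]
\end{pro}

\begin{proof}
(1) We first construct an approximate solution. Put $t_j:=2^{-j}T$ for $j\ge0$, and choose $v_j\in D$ with
\[
\|v_j-u_0\|_\iy+\|\cA(v_j)\|_{K,t_j}\le2\ve\,2^{-j\beta}.
\]
Then $\omega_{t_j}(v_j)\le5\ve$, so $\sn{v_j}_{t_j}\le c\ve$ by Lemma~\ref{lem-N}(i). By Lemma~\ref{lem-N}(ii) and \eqref{scale}, $e_j:=v_j-v_{j+1}$ satisfies
\[
\|e_j\|_{V,t_j}+\|Le_j\|_{K,t_j}\le c\ve\,2^{-j\beta}.
\]
Define $\bar u\in C^\iy(J,D)$ by $\bar u(t):=v_{j+1}+\chi(t/t_j)e_j$ on $[t_{j+1},t_j]$. By \eqref{terms}, the map $x\mapsto\cA(v_{j+1}+xe_j)$ is smooth from $[0,1]$ into $K$. Its value at $0$ and its first two derivatives on $[0,1]$ are at most $c\ve\,2^{-j\beta}$ in the norm $\|\cdot\|_{K,t_j}$. Thus (H1) gives
\begin{equation}\label{ubar}
\|\bar u-u_0\|_{\HH^1_\beta(L_\iy)}+\sn{\bar u}_{\HH^1_0}+\|\cA(\bar u)\|_{\HH^1_\beta(K)}\le c\ve .
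\end{equation}

(2) The function $u=\bar u+w$ satisfies $m(u)u'=\cA(u)$ if and only if $m_0w'+Lw=\cN(w)$, where
\[
\cN(w):=\cA(\bar u)+\cB(u)-\cB(\bar u)+t^{-1}\bigl((m_0-m(u))\Theta w-m(u)\Theta\bar u\bigr).
\]
By \eqref{ubar}, $\|\cN(0)\|_{\FF_\beta}\le c\ve$. Let $w,\tilde w$ lie in the closed ball of small radius $r$ in $\EE_\beta$. With $\tilde u:=\bar u+\tilde w$ and $e:=w-\tilde w$,
\[
\cN(w)-\cN(\tilde w)=\cB^1(u,\tilde u)e+t^{-1}\bigl((m_0-m(u))\Theta e-(m^1(u,\tilde u)e)\Theta\tilde u\bigr).
\]
By \eqref{ubar} and \eqref{lip} with $l=1$, its norm in $\FF_\beta$ is at most $c(\ve+r)\|e\|_{\EE_\beta}$.

By Theorem~\ref{thm-MR}(i), $(m_0\partial_t+L)^{-1}\cN$ is a contraction of the ball if $r$ is a suitable multiple of $\ve$ and $\ve_0$ is small. Its fixed point gives the solution.
\end{proof}

Our definition of a solution asks for less regularity than this construction provides. For uniqueness we therefore use the weaker estimate in Theorem~\ref{thm-MR}(ii).

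\begin{pro}\label{pro-S}
There is $\eta_1>0$ with the following property. Let $u,\tilde u$ be solutions on $[0,T]$, $T\le T_0$, and let $u_0$ have values in $C$. Put $\delta:=\|u_0-\tilde u_0\|_\iy$. If
\[
\omega_T(u_0),\ \pi_T,\ \delta\le\eta_1,\qquad t\|u'(t)\|_\iy,\ t\|\tilde u'(t)\|_\iy\le\eta_1(t/T)^\beta,
\]
then $\|u(t)-\tilde u(t)\|_\iy\le c\,\delta^{1/2}$ on $[0,T]$.
\end{pro}

\begin{proof}
(1) We have $\|u(t)-u_0\|_\iy\le c\eta_1$, hence $\omega_t(u(t))\le c\eta_1$. By the equation, $\|\cA(u(t))\|_{K,h}\le c\eta_1h/t$. So Lemma~\ref{lem-N}(i) gives $\sn{u(t)}_t\le c\eta_1$. Lemma~\ref{lem-N}(ii) with a fixed small index shows that $u\in C(J,D)$. With index $h\le t/2$ it gives
\[
\|u(t)-u(t-h)\|_{V,h}\le c\eta_1h/t .
\]
The same holds for $\tilde u$. Thus both functions satisfy \eqref{small} with $l=0$ and $\eta=c\eta_1$.

(2) Put $\alpha:=\beta/2$ and $e:=u-\tilde u$. For $\tau\in J$ let $\chi_\tau(t):=\chi(t/\tau)$ and $w:=\chi_\tau e$. By step (1), $X:=\|w\|_{\HH_\alpha(V)}$ is finite. Subtracting the equations, we find
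\[
m_0w'+Lw=\cB^1(u,\tilde u)w+H',\qquad H:=(m_0-m(u))w+\int_0^tg,
\]
where
\[
g:=(\partial_tm(u))w-(m^1(u,\tilde u)w)\tilde u'+\chi_\tau'\,m(u)e .
\]
For $t\le\tau$ we have $\|e(t)\|_\iy\le\delta+c(\tau/T)^\beta$. Hence
\[
t\|g(t)\|_\iy\le c(\eta_1X+Y)(t/T)^\alpha,\qquad Y:=(T/\tau)^\alpha\bigl(\delta+(\tau/T)^\beta\bigr).
\]
From (H1), \eqref{lip} and Theorem~\ref{thm-MR}(ii) we obtain $X\le c(\eta_1X+Y)$. So $X\le cY$ if $\eta_1$ is small. Therefore $\|e(t)\|_\iy\le cY$ on all of $[0,T]$. Choose $(\tau/T)^\beta=\delta$ if $\delta>0$, and let $\tau\to0$ otherwise.
\end{proof}

\begin{cor}\label{cor-U}
Let $u$ be a solution with values in $C$ and $\omega_0(u(t))<\eta_1$ for all $t$. Then every solution with the same initial value agrees with $u$ where both are defined.
\end{cor}

\begin{proof}
Suppose the two solutions agree at $t_0$ and exist beyond it. Their translates by $t_0$ are solutions. They satisfy the hypotheses of Proposition~\ref{pro-S} with $\delta=0$ if $T$ is small enough. So the two solutions agree on $[t_0,t_0+T]$, and the claim follows by continuity.
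\end{proof}

\section{Model Spaces}\label{sec-M}

\begin{pro}\label{pro-M}
Let $M$ be an open subset of a model space, endowed with the part of the Dirichlet form on $M$.
\begin{itemize}
\item[(i)] $(A_{\pi/2})$ holds.
\item[(ii)] Let $u$ be bounded and uniformly continuous on $\bar M$, and zero off $M$. Then $\osc_s(u)\to0$ as $s\to0$, at a rate depending only on $\|u\|_\iy$ and the modulus of continuity. If $u$ is $\alpha$-H\"older continuous, then $\osc_s(u)=O(s^{\alpha/(2w)})$.
\end{itemize}
\end{pro}

\begin{proof}
(1) The heat kernel of $M$ is dominated by $p_t$. Fix $\varphi<\pi/2$ and $0<\delta<\min\{1/2,\cos\varphi\}$. Let $t=r^w\le1$ and $v(x):=\mu(B(x,r))$. Take $g_1,g_2\in L_2$ supported in $B(x,r)$ and $B(y,r)$, respectively, with $\|g_i\|_1=1$. The function
\[
\Phi(z):=\sqrt{v(x)v(y)}\int g_2\,P_{tz}g_1\,d\mu
\]
is holomorphic for $\operatorname{Re}z>0$. By \eqref{model}, $\|P_{t\delta/2}g_1\|_2^2\le c/v(x)$, and similarly for $g_2$. So $|\Phi|\le c$ for $\operatorname{Re}z\ge\delta$. On the segment $[1/2,1]$, \eqref{model} gives $|\Phi|\le c\exp(-(d(x,y)/r)^q/c)$.

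By the two-constants theorem, the last bound holds with a larger $c$ on the arc $|z|=1$, $|\arg z|\le\varphi$. For such $z$ the operator $P_{tz}$ thus has a kernel bounded by
\[
c\,(v(x)v(y))^{-1/2}\exp\bigl(-(d(x,y)/r)^q/c\bigr).
\]
Since $q>1$, the volume bound shows that the integrals of this kernel in either variable are uniformly bounded. Hence $P_z$ is bounded on $L_1$ for $|z|\le1$, $|\arg z|\le\varphi$. Together with holomorphy on $L_2$, this gives (i).

(2) Let $\bar Q_s$ be the normalized resolvent of $\bar M$. By Dynkin's formula \cite[Chapter~4]{FOT}, $\bar Q_su-Q_su$ is an average of the values of $\bar Q_su$ off $M$, with total mass at most $1$. Off $M$ we have $\bar Q_su=\bar Q_su-u$. Hence
\[
\|Q_su-u\|_\iy\le2\|\bar Q_su-u\|_\iy .
\]
By conservativeness and \eqref{model}, the right side tends to zero at the stated uniform rate. It is $O(s^{\alpha/w})$ in the H\"older case. The same applies to $|u|^2$. Now use
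\[
\osc_s(u)^2\le\bigl\|Q_s|u|^2-|u|^2\bigr\|_\iy+2\|u\|_\iy\|Q_su-u\|_\iy .\qedhere
\]
\end{proof}

\section{Proof of the Main Theorems}\label{sec-T}

\begin{proof}[Proof of Theorem~\ref{thm-2}]
(1) Let $C'\subset O$ be a compact neighborhood of $C$. Let $\eta_1$ be the constant of Proposition~\ref{pro-S} for $C'$, and let $T_0$ be admissible for both sets. Fix $\ve_1\le\min\{\ve_0,\eta_1\}$ so small that the solutions given by Proposition~\ref{pro-E} with $\ve_1$ have values in $C'$ and satisfy
\[
\omega_T(u(t))<\eta_1,\qquad t\|u'(t)\|_\iy\le\eta_1(t/T)^\beta .
\]
Let $\ve\le\ve_1$, and choose $T_1\le T_0$ with $\pi_{T_1}\le\ve$. Then (i) follows from Proposition~\ref{pro-E} and Corollary~\ref{cor-U}. Assertion (ii) follows from Proposition~\ref{pro-S} if $\|u_0-\tilde u_0\|_\iy\le\eta_1$, and it is trivial otherwise.

(2) There is a constant $\Lambda$ such that the solutions of step (1) satisfy $T\|\cA(u(T))\|_\iy\le\Lambda$. Let $u$ be as in (iii) and fix $t_0\in(0,T^*)$. Choose $T\le\min\{\tau,T_1\}$ such that $(T^*-t_0)/T$ is not an integer and
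\begin{equation}\label{ind}
T\|\cA(u(t_0))\|_\iy\le\Lambda .
\end{equation}
We bound $\kappa_t(u(t_0))$ in two ways: by Lemma~\ref{lem-N}(iii), and by the choice $v=u(t_0)$. For $t\le T$ this gives
\[
\kappa_t(u(t_0))\le\min\{c\ve,\Lambda t/T\}\le(c\ve)^{1-\beta}\Lambda^\beta(t/T)^\beta\le\ve_1(t/T)^\beta ,
\]
provided $\ve$ is small enough. This choice of $\ve$ does not depend on $u$.

So Proposition~\ref{pro-E} yields a solution on $[t_0,t_0+T]$ starting from $u(t_0)$. By Corollary~\ref{cor-U}, it agrees with $u$ before $T^*$. If $t_0+T<T^*$, then \eqref{ind} holds at $t_0+T$, and we repeat the argument with the same $T$. After finitely many steps we pass $T^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-1}]
(1) Assume (i). If $u_0$ is compatible and $\omega_0(u_0)<\ve$, then \eqref{data} holds for small $T$. So (ii) follows from Theorem~\ref{thm-2}.

(2) Assume (ii). Let $|\zeta|=1$ and $|\arg\zeta|<\theta$. The equation $u'=\zeta\Delta u$ is a $\theta$-elliptic system with $k=1$ and $O=\R^2=\mathbb C$. Its compatible initial values form a Banach space $Y$ with the norm $\|u_0\|_\iy+\sup_{t\le1}t^{-\beta}\kappa_t(u_0)$. By (ii) and linearity, every $u_0\in Y$ is the initial value of a solution on some $[0,1/j]$.

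The solutions on $[0,1/j]$ form a Banach space with the norm $\|u(0)\|_Y+\sup t^{1-\beta}\|u'(t)\|_\iy$. The ranges of the trace maps $u\mapsto u(0)$ cover $Y$. By Baire's theorem and the open mapping theorem, one of these maps is onto and open. Thus there is $T>0$ such that each $u_0\in Y$ has a solution on $[0,T]$ with
\begin{equation}\label{om}
\|u'(t)\|_\iy\le ct^{\beta-1}\|u_0\|_Y .
\end{equation}

(3) Fix $\varphi$ with $|\arg\zeta|<\varphi<\pi/2$, and put $S:=\{z\,;\,|\arg\zeta z|\le\varphi,\ |z|\ge c_0\}$ with $c_0\ge1$. For $z\in S$ and $g\in L_\iy$, let $s:=1/|z|$ and $u_0:=(s^{-1}-z)R_sg$. Then $\|u_0\|_\iy\le2\|g\|_\iy$ and $\|\Delta u_0\|_\iy\le4|z|\,\|g\|_\iy$. Taking $v=0$ or $v=u_0$ in the definition of $\kappa_t$, we get $\|u_0\|_Y\le c|z|^\beta\|g\|_\iy$. With the solution from \eqref{om}, set
\[
v:=R_sg+\zeta\int_0^Te^{-\zeta zt}u(t)\,dt .
\]
Then $\Delta v=\Delta R_sg+\int_0^Te^{-\zeta zt}u'(t)\,dt$, so $\|\Delta v\|_\iy\le c\|g\|_\iy$. Integration by parts gives
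\[
(z-\Delta)v=g-e^{-\zeta zT}u(T).
\]
If $c_0$ is large, the last term has norm at most $\|g\|_\iy/2$. It follows that $|z|\,\|v\|_\iy\le c\|g\|_\iy$. By iteration, $(z-\Delta)v=g$ has a solution with a bound of the same form.

Consequently, the resolvent has norm at most $c/|z|$ at each point of $S$ where it exists. These points therefore form an open and closed subset of $S$. This subset contains the large positive numbers, and $S$ is connected. So the resolvent exists on all of $S$. Varying $\zeta$ and $\varphi$, we obtain \eqref{res}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-1}]
By Proposition~\ref{pro-M}, $(A_{\pi/2})$ holds and $\omega_t(u_0)=O(t^\beta)$ for small $\beta$. By Lemma~\ref{lem-N}(iii), $u_0$ is compatible. Now apply Theorem~\ref{thm-1}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-2}]
(1) We take $k=1$, $M:=\bar\Omega\setminus\Sigma$ and $\cF:=H^1_\Sigma$. The model space is $\R^d$ if $\Sigma=\partial\Omega$, and $\bar\Omega$ otherwise. The components of $\varrho$ are Lebesgue measure and the surface measure of $\partial\Omega\setminus\Sigma$. Thus $\varrho$ is finite, and $N_t(\varrho)\le ct^{1/2}$ for $t\le1$ by the Gaussian bound. We define $b=b_{00}$ by $a(u)b(u)\Gamma(u,u)=A\nabla a(u)\cdot\nabla u$, and put $f:=a^{-1}(f_0,f_1)$.

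Let $u$ be the solution from Corollary~\ref{cor-1}, with $\beta\le1/2$. In this proof constants may depend on $u$, and we decrease $T$ when necessary. We have $\omega_t(u(t))+N_t(\cA(u(t)))\le ct^\beta$. So Lemma~\ref{lem-N}(i) gives $[u(t)]_t\le ct^\beta$.

(2) We show that $u$ has finite energy. Fix $t>0$ and write $u$ for $u(t)$. Then
\[
u=u^*+Bu,\qquad u^*:=Q_tu+R_t\nu,\qquad\nu:=f(u)\varrho-\cA(u),\qquad Bv:=R_t\bigl(b(u)\Gamma(u,v)\bigr).
\]
The measure $\nu$ is finite, so $u^*\in\cF\cap V$. By \eqref{weak} and the symmetry of $Q_t$,
\begin{gather*}
\cE(R_t\nu)\le N_t(\nu)\,|\nu|(M)\le ct^{2\beta-1},\\
\cE(Q_tu)\le t^{-1}\int(u-Q_tu)\cdot u\,d\mu\le t^{-1}\mu(M)\osc_t(u)^2\le ct^{2\beta-1}.
\end{gather*}
By \eqref{CS} and Lemma~\ref{lem-P}, $\|Bv\|_{V,t}\le ct^\beta\|v\|_{V,t}$. If $v\in\cF\cap V$, then \eqref{SV} gives
\[
\int|\psi|\,d|\Gamma(u,v)|\le c[u]_t\,\cE_t(\psi)^{1/2}\cE(v)^{1/2},\qquad\psi\in\cF .
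\]
By step (1) of the proof of Lemma~\ref{lem-P}, $Bv\in\cF$ and $\cE_t(Bv)\le ct^{2\beta}\cE(v)$. For small $T$ the Neumann series $u=\sum B^ju^*$ therefore converges both in $V$ and in $\cF$. Hence $u(t)\in\cF$ and $\cE(u(t))\le ct^{2\beta-1}$, so that $u\in L_2((0,T),\cF)$.

Now $\Delta u(t)$ is a finite measure, and \eqref{weak} gives $\cE(u,\psi)=-\int\psi\cdot d\Delta u$ for all $\psi\in\cF$. Replacing $\psi$ by $a(u)^\top\psi$ with $\psi\in\cF\cap L_\iy$ shows that $u$ is a weak solution.

(3) Let $\tilde u$ be another weak solution and put $e:=\tilde u-u$. Then $e\in L_2((0,T),\cF)$ and $e'\in L_2((0,T),\cF')$. The matrix
\[
S(\xi):=\int_0^\iy\exp(-ra(\xi)^\top)\exp(-ra(\xi))\,dr
\]
is smooth and positive definite, and $Sa+a^\top S=1$. By \eqref{SV}, $S(u(t))$ is a multiplier of $\cF$, locally uniformly for $t>0$. Mollifying $e$ in time, we see that $y:=\int S(u)e\cdot e\,d\mu$ is locally absolutely continuous on $(0,T]$, with
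\[
y'=2\langle e',S(u)e\rangle+\int(\partial_tS(u))e\cdot e\,d\mu .
\]
Insert the equations and write $a(\tilde u)\nabla\tilde u-a(u)\nabla u=a(\tilde u)\nabla e+(a(\tilde u)-a(u))\nabla u$. As long as $\|e\|_\iy$ is small, the symmetric part of $2S(u)a(\tilde u)$ is at least $3/4$. Young's inequality then gives
\[
y'\le-\tfrac12\cE(e)+c\int|e|^2\,d\bigl(\Gamma(u)+|\varrho|\bigr)+ct^{\beta-1}y .
\]
By \eqref{SV}, the integral is at most $ct^\beta\cE_t(e)$. For small $T$, independent of $\tilde u$, we get $y'\le ct^{\beta-1}y$. Since $y(0)=0$, Gronwall's lemma shows that $e=0$ as long as $\|e\|_\iy$ stays small. As $e$ is continuous with values in $L_\iy$, it vanishes on all of $[0,T]$.
\end{proof}

\end{document}
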